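# Mass inflation at every spin in a BTZ black hole with Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** With Dirichlet or Neumann boundary conditions, a scalar field can drive mass inflation in a BTZ black hole only if the hole rotates slowly enough. We show that Robin boundary conditions remove this restriction. For the full Einstein-scalar equations with scalar mass squared $-3/4$, we prove that every subextremal rotating BTZ black hole has a class of circularly symmetric perturbations in which generic small data decay outside and produce mass inflation inside. The mass diverges as $|V|^{-(1-2\beta)}$ with $\beta<1/4$, and the right Cauchy horizon becomes a weak null singularity. No thin shell, slow-rotation limit or assumed late-time tail is used. For test fields of any mass that admits Robin conditions, and without symmetry, generic solutions fail to have square-integrable gradient at the Cauchy horizon at every spin.

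## I. Introduction

A rotating black hole contains a Cauchy horizon, beyond which initial data no longer fix the geometry. The strong cosmic censorship conjecture (SCC) asserts that generic perturbations make this horizon singular [1]. In Christodoulou's formulation, there should be no continuous extension with locally square-integrable Christoffel symbols [2]. The classical mechanism is mass inflation, found by Poisson and Israel [3] and simplified by Ori [4]. It has been established rigorously in spherical symmetry for charged black holes [5–7].

Mass inflation models for the BTZ black hole [8] were first studied in [9]. Dias, Reall and Santos [10] later found that the long-lived prograde quasinormal modes (QNMs) are not transmitted to the right Cauchy horizon $\mathcal{CH}^+_R$. A field of conformal dimension $\Delta$ therefore behaves there like $|V|^\beta$, where $V$ is a Kruskal coordinate and $\beta=\Delta r_-/(r_+-r_-)$ is set by the retrograde modes. This exponent is unbounded near extremality, so SCC fails. The simulations of [11] agree. Bhattacharjee, Kumar and Sarkar [12] put the retrograde decay rate into the Ori model. They obtained a mass function growing like $|V|^{-(1-2\beta)}$, and hence mass inflation for spin $a<0.38$ for a massless field. Attempts to rescue SCC at higher spin have relied on quantum effects [13,14]. It has also been noted that deforming the background lifts the cancellation (see Sec. 3.2 of [14]).

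By [10], the bound on the spin cannot be removed while Dirichlet or Neumann conditions are kept. For mass squared between $-1$ and $0$, however, these are only the endpoints of the family of Robin, or double-trace, conditions [15]. The Robin QNM equation for BTZ was derived in [16], and its spectrum and instabilities were studied further in [17]. We are not aware of earlier work on its consequences for the Cauchy horizon.

In this paper we show that every Robin condition of the stable sign destroys the cancellation, with the background left exactly BTZ. We then prove that mass inflation occurs in the nonlinear theory at every spin $0<a<1$. The late-time tail, the outgoing flux and the genericity of the singularity are all derived from smooth initial data.

Several tools come from earlier work. Modes of large angular momentum were used against Cauchy horizons in [18]. Our potential is that of Henneaux, Martínez, Troncoso and Zanelli [19]. The renormalized mass follows [19,20], the null formulation follows [21], and the treatment of QNMs as eigenvalues of a semigroup generator follows [22]. The interior estimates are in the tradition of [5–7].

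The paper is arranged as follows. Section II states the theorem, analyses the QNMs and the nonlinear late-time behavior, and derives the divergence of the mass. Section III constructs a continuous metric at $\mathcal{CH}^+_R$ and compares the bounds on the spin. Section IV summarizes the results and their limits.

## II. Mass inflation in a rotating BTZ black hole

We set the AdS radius to one and consider a complex scalar with
$$R_{\mu\nu}=\mathrm{Re}(\partial_\mu\Phi\,\partial_\nu\bar\Phi)-2Ug_{\mu\nu},\qquad \Box\Phi=-2U'\Phi,\qquad U=1+\tfrac38|\Phi|^2+\tfrac1{16}|\Phi|^4 .\tag{2.1}$$
Here $U'$ is the derivative with respect to $|\Phi|^2$. The mass squared is $-3/4$, and the quartic coefficient, taken from [19], removes logarithms at infinity.

As in [11], we take
$$g=\gamma+r^2(d\theta+\mathcal A)^2,\qquad \Phi=e^{im\theta}\psi,\qquad m\in\mathbb Z,$$
where $\gamma,r,\mathcal A,\psi$ live on a two-dimensional base. Put $D=\nabla-im\mathcal A$ and $d\mathcal A=jr^{-3}\epsilon$, with $\epsilon$ the volume form of $\gamma$. With TF denoting the trace-free part, Kaluza–Klein reduction gives
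$$(\nabla_a\nabla_br)^{\rm TF}=-r\,\mathrm{Re}(D_a\psi\,\overline{D_b\psi})^{\rm TF},\tag{2.2a}$$
$$\Box_\gamma r=2rU-\frac{j^2}{2r^3}-\frac{m^2|\psi|^2}{r},\tag{2.2b}$$
$$\epsilon_{ab}\nabla^bj=2mr\,\mathrm{Im}(\bar\psi D_a\psi),\tag{2.2c}$$
$$R_\gamma=D^a\psi\,\overline{D_a\psi}-2U-\frac{3j^2}{2r^4}-\frac{m^2|\psi|^2}{r^2},\tag{2.2d}$$
$$r^{-1}D^a(rD_a\psi)=(m^2r^{-2}-2U')\psi .\tag{2.2e}$$
The quasilocal mass is $\mathcal M=r^2+j^2/(4r^2)-F$, where $F=\nabla^ar\nabla_ar$.

In ingoing coordinates,
$$\gamma=-e^{2\sigma}F\,dv^2+2e^\sigma dv\,dr,\qquad \mathcal A=A\,dv,\qquad \epsilon_{rv}=e^\sigma .$$
The BTZ solution has $\psi=\sigma=0$, $j=J$, $\mathcal M=M$, and
$$F_0=\frac{(r^2-r_+^2)(r^2-r_-^2)}{r^2},\qquad A_0=-\frac J{2r^2},\qquad M=r_+^2+r_-^2,\qquad J=2r_+r_- .$$
We assume $0<a=J/M<1$ and write
$$\rho_\pm=r_+\pm r_-,\qquad \kappa_\pm=\frac{\rho_+\rho_-}{r_\pm},\qquad \tau=\frac{\rho_-}{\rho_+}=\sqrt{\frac{1-a}{1+a}} .$$

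To make the equations regular at infinity, set $x=1/r$, $\chi=r^{1/2}\psi$, $w=\chi_x$ and $n=|\chi|^2$. Define $\mu$ and $P$ by
$$x^2F=1+\tfrac12xn-x^2\mu,\qquad P=e^\sigma x^2F .$$
Equation (2.2b) reads $x(x^2F)_x+(x\sigma_x-2)x^2F=-2U+\frac12x^4j^2+m^2x^3n$. Once $\sigma_x$ is inserted from (2.2a), the terms of order lower than $x^3$ cancel. The radial equations become
$$\sigma_x=-\left|\tfrac12\chi+xw\right|^2,\qquad j_x=2m\,\mathrm{Im}(\bar\chi w),\qquad A_x=-xje^\sigma,$$
$$(e^\sigma\mu)_x=-e^\sigma\left[(1+\tfrac12xn)|w|^2+\tfrac14nn_x+m^2n+\tfrac12xj^2\right].\tag{2.3}$$
The wave equation becomes
$$2w_v=(Pw)_x+2imAw+(imA_x-W)\chi,\tag{2.4}$$
$$W=e^\sigma\left[m^2+\tfrac14\mu-\tfrac14x^2j^2-\tfrac12m^2xn+\tfrac1{16}n^2\right].$$
Here we used $x^{-2}[e^\sigma(U-2U')-P/4]=e^\sigma(\mu/4+n^2/16)$.

At $x=0$ we impose, for a constant $f>0$,
$$\sigma=A=0,\qquad j=J,\qquad \mu=M-fn-\tfrac18n^2,\qquad \chi_v=w-f\chi .\tag{2.5}$$
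If $t$ is the time coordinate orthogonal to $r$, then $\partial_x|_t=\partial_x-P^{-1}\partial_v$. The last condition is therefore the Robin condition $\Phi_+=f\Phi_-$ on the expansion $\Phi=\Phi_-r^{-1/2}+\Phi_+r^{-3/2}+\cdots$. The constants $M$ and $J$ are the conserved total charges.

The field equations not yet used are (2.2d) and
$$j_v=-2m\,\mathrm{Im}[\bar\chi(D_v\chi-Pw)],$$
$$e^\sigma\mu_v=2\,\mathrm{Re}[\overline{D_v\chi}\,(D_v\chi-Pw)]-e^\sigma(\tfrac14n-\tfrac12x\mu)n_v .\tag{2.6}$$
They follow from the others. Let $E=G-T$ be the Einstein residual, with the cosmological term included in $T$, and let $\hat\theta$ be the unit angular direction. Equations (2.3) give $E_{rr}=E_{r\hat\theta}=E_{vr}=0$, and (2.4) makes $E$ divergence free. The three components of $\nabla\cdot E=0$ give in turn $E_{\hat\theta\hat\theta}=0$, $\partial_r(r^2E_{v\hat\theta})=0$ and $\partial_r(rE_{vv})=0$. Up to constant factors, $r^2E_{v\hat\theta}$ and $rE_{vv}$ are the residuals of (2.6). These vanish at $x=0$ by (2.5), and hence everywhere.

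Fix $r_0\in(r_-,r_+)$. Let $I=[0,1/r_0]$, and let $\|\cdot\|_k$ be the $C^k(I)$ norm. The free initial datum is $\chi_0=\chi(0,\cdot)$. Inside the hole, let $u$ be constant on outgoing rays, with $u=-v$ on $r=r_0$, and put $V=-e^{-\kappa_-v}$.

**Theorem 1.** *For each $a\in(0,1)$ there is $c_0>0$ with the following property. Suppose that*
$$0<f\le c_0\,(M+|m|\sqrt M)^{1/2}.\tag{2.7}$$
*Then there are $\varepsilon>0$ and $\beta\in(0,\frac14)$ such that, for smooth data with $\|\chi_0\|_3<\varepsilon$:*

*(i) The solution exists for all $v\ge0$, $r\ge r_0$, and converges exponentially to the BTZ solution with charges $M,J$.*

*(ii) For an open dense set of these data, the solution extends up to a portion $\{V=0,\ u\le u_0\}$ of $\mathcal{CH}^+_R$, and*
$$\mathcal M=(K(u)+o(1))\,|V|^{-(1-2\beta)}\quad\text{as }V\to0,\qquad K(u)>0 .$$

*(iii) For the same data, $g$ and $\Phi$ extend continuously across this portion. In that extension, neither $d\Phi$ nor the Christoffel symbols are locally square integrable. The Kretschmann scalar grows at least as fast as $|V|^{2\beta-2}$.*

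For any black hole and any $f>0$, condition (2.7) holds for all large $|m|$. For any spin and any $m$, including $m=0$, it holds for all large $M$ or small $f$.

### A. Quasinormal modes and their transmission to $\mathcal{CH}^+_R$

In this subsection $\Phi$ is a test field of mass squared $\nu^2-1$, with $0<\nu<1$. The boundary condition is $\Phi_+=f\Phi_-$, where $\Phi_\pm$ multiplies $r^{-1\mp\nu}$ in Schwarzschild-type coordinates. Theorem 1 uses $\nu=1/2$.

Put
$$h_\pm=\frac{1\pm\nu}2,\qquad p=\frac{s+im}{2\rho_-},\qquad q=\frac{s-im}{2\rho_+}.$$
Then $p\pm q=(s+imr_\mp/r_\pm)/\kappa_\pm$. The mode $e^{sv+im\theta}\Psi_s(r)$ that is regular on the event horizon is Eq. (3.9b) of [10]. In ingoing coordinates it reads
$$\Psi_s=(r+r_+)^{p+q}(r-r_-)^{p-q}\,{}_2F_1\!\Big(h_++p,\ h_-+p;\ 1+p+q;\ \frac{r_+^2-r^2}{r_+^2-r_-^2}\Big).$$

We need two hypergeometric connection formulas. At infinity, up to a common factor that is holomorphic and nonzero for $\mathrm{Re}(p+q)>-1$,
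$$\Phi_\mp=\frac{\Gamma(\pm\nu)\,(\rho_+\rho_-)^{h_\mp}}{\Gamma(h_\pm+p)\,\Gamma(h_\pm+q)} .\tag{2.8}$$
Near $r_-$, for $p-q\notin\mathbb Z$,
$$\Psi_s=\mathcal T\,g_1(r)+\mathcal R\,(r-r_-)^{p-q}g_2(r),\tag{2.9}$$
$$\mathcal T=\frac{\Gamma(p-q)}{\Gamma(h_++p)\Gamma(h_-+p)},\qquad \mathcal R=\frac{\Gamma(q-p)}{\Gamma(h_++q)\Gamma(h_-+q)},$$
where $g_1,g_2$ are analytic and nonzero at $r_-$. The Dirichlet and Neumann prograde modes have $h_\pm+p\in-\mathbb N_0$, so that $\mathcal T=0$. This is the cancellation of [10].

Define
$$\xi=p+h_-,\qquad \tilde\xi=q+h_-=\tau\xi+(1-\tau)h_--\frac{im}{\rho_+},\qquad G(\xi)=\frac{\Gamma(\xi+\nu)}{\Gamma(\xi)} .$$
Let $\delta=\frac12\min\{\nu,\ \tau h_-,\ (1-\tau)h_-\}$ and $\alpha'=2\rho_-(h_-+\delta)$. We work in the half-plane $\mathrm{Re}\,s\ge-\alpha'$, that is, $\mathrm{Re}\,\xi\ge-\delta$. There $\mathrm{Re}\,\tilde\xi\ge\frac12(1-\tau)h_-$, and
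$$\frac{\alpha'}{\kappa_+}=(h_-+\delta)(1+\tau)<1,\qquad \frac{\alpha'}{\kappa_-}=(h_-+\delta)(1-\tau)<h_- .\tag{2.10}$$
By (2.8), in this half-plane $\Phi_+-f\Phi_-$ is a nonvanishing holomorphic multiple of
$$G(\xi)G(\tilde\xi)+\lambda,\qquad \lambda=\frac{f\,\Gamma(1+\nu)}{\Gamma(1-\nu)(\rho_+\rho_-)^\nu}>0 .\tag{2.11}$$
Its zeros are the QNMs, as in [16]. For a QNM we write $\alpha=-\mathrm{Re}\,s$ and $\beta=\alpha/\kappa_-$.

**Proposition 2.** *Let $f>0$ and $\beta_*=(1-\nu)r_-/(r_++r_-)$.*

*(a) Every QNM has $\beta>\beta_*$.*

*(b) There is $c_0(a,\nu)>0$ such that, if $f\le c_0(M+|m|\sqrt M)^\nu$, the half-plane $\mathrm{Re}\,s\ge-\alpha'$ contains exactly one QNM $s_*$ with azimuthal number $m$. It is a simple zero of (2.11), with $\alpha<\alpha'$, $\beta<h_-$ and $\mathcal T\mathcal R\ne0$. Moreover $\beta\to\beta_*$ as $|m|\to\infty$.*

*Proof.* (a) Integration by parts and Euler's beta integral give
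$$G(\xi)=\frac{\nu}{\Gamma(1-\nu)}\int_0^1(1-t^\xi)\,t^{\nu-1}(1-t)^{-1-\nu}\,dt .$$
The inequality $\beta\le\beta_*$ is equivalent to $\mathrm{Re}\,\xi\ge0$. In that case the integral shows $\mathrm{Re}\,G(\xi)\ge0$ and $\mathrm{Re}\,G(\tilde\xi)>0$. Hence $G(\xi)\neq-\lambda/G(\tilde\xi)$.

(b) On $\mathrm{Re}\,\xi\ge-\delta$, the function $G$ is holomorphic and has one zero, which is simple and lies at $\xi=0$. Also $G(\xi)\sim\xi^\nu$ for large $|\xi|$. Since $1+|m|/\rho_+\le2(1+|\xi|)(1+|\tilde\xi|)$, we get
$$|G(\xi)G(\tilde\xi)|\ge C^{-1}\min(|\xi|,1)\,(1+|m|/\rho_+)^\nu ,\tag{2.12}$$
with $C$ depending only on $a$ and $\nu$.

Now $\rho_\pm^2=M(1\pm a)$. For small $c_0$, the right side of (2.12) therefore exceeds $\lambda$ whenever $|\xi|\ge\delta$. Rouché's theorem on $|\xi|=\delta$ gives exactly one zero $\xi_*$ of (2.11), counted with multiplicity, and $|\xi_*|<\delta$.

Because $\lambda\ne0$, we have $\xi_*\ne0$. By (a) and (2.10), $\mathrm{Re}(p-q)=-\beta\in(-h_-,0)$. All Gamma functions in $\mathcal T$ and $\mathcal R$ are therefore finite, so $\mathcal T\mathcal R\neq0$. Finally, (2.12) gives $\xi_*=O(|m|^{-\nu})$, and $\beta=(h_--\mathrm{Re}\,\xi_*)(1-\tau)\to\beta_*$. ∎

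From now on $\alpha$ and $\beta$ refer to $s_*$, and $\kappa=\kappa_-$. In the BTZ interior, $\gamma=-\bar\Omega^2du\,dv$ and $r=\bar r(y)$, where
$$y=u+v,\qquad \frac{d\bar r}{dy}=\frac{F_0}2,\qquad \bar r(0)=r_0,\qquad \bar\Omega^2=-F_0 .$$
The product $(\bar r-r_-)e^{\kappa y}$ has a positive limit as $y\to\infty$. For $\psi_*=e^{s_*v}\Psi$, where $\Psi=\Psi_{s_*}$, we have in the coordinates $(u,v)$
$$D_u\psi_*=e^{s_*v}\tfrac12F_0\Psi',\qquad D_v\psi_*=e^{s_*v}\Big[\Big(s_*+\frac{imJ}{2r^2}\Big)\Psi+\tfrac12F_0\Psi'\Big].$$
Near $r_-$, $\frac12F_0\approx-\kappa(r-r_-)$ and $s_*+imJ/(2r^2)\approx\kappa(p-q)$. The $\mathcal R$ term of (2.9) thus contributes only $O((r-r_-)^{1-\beta})$ to the square bracket, while it dominates $D_u\psi_*$. Hence, as $y\to\infty$,
$$e^{\alpha v}\sqrt r\,|D_v\psi_*|\to b_1,\qquad e^{-\alpha u}\sqrt r\,|D_u\psi_*|\to b_2,\qquad e^{-\alpha u}|\psi_*|=O(1).\tag{2.13}$$
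Here $b_1>0$ because $\mathcal T\ne0$, and $b_2>0$ because $\mathcal R\ne0$. These constants measure the influx and the outflux.

**Corollary 3.** *Let $0<\nu<1$, $f>0$, $0<a<1$ and $l>1/(1-\beta_*)$. In particular, $l=2$ is allowed. Among all test fields that are smooth on $v\ge0$, $r>r_-$, with no symmetry assumed, those in $W^{1,l}$ near a given point of $\mathcal{CH}^+_R$ form a subspace of infinite codimension.*

*Proof.* For all large $|m|$, the mode of Proposition 2 has $l(1-\beta)>1$. Choose the angular coordinate to be constant on outgoing rays, so that it is regular at $\mathcal{CH}^+_R$. By (2.13), the $V$ derivative of the mode is $e^{im\theta}$ times a function of size $|V|^{\beta-1}$, which is not in $L^l$. The functions $e^{im\theta}$ are linearly independent on every interval. So no nontrivial finite combination of these modes is in $W^{1,l}$. ∎

### B. Late time behavior of the nonlinear solution

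We return to (2.3)–(2.5). Put $\chi_s=r^{1/2}\Psi_s$ and $\chi_*=\chi_{s_*}$. These are smooth on $I$, since $x=0$ is a regular point of the linearized radial equation.

**Proposition 4.** *Assume (2.7), and let $\varepsilon$ be small. The solution exists for all $v\ge0$ and satisfies $\|\chi(v)\|_3\le C\varepsilon e^{-\alpha v}$. There is a complex number $c=c(\chi_0)$ such that*
$$\|\chi(v)-c\,e^{s_*v}\chi_*\|_1=o(e^{-\alpha v}).\tag{2.14}$$
*The set of data with $c\ne0$ is open and dense in the $C^\infty$ topology.*

*Proof. Local theory.* For $k\ge1$, equations (2.3) and (2.5) define $P$, $A_x$ and $W$ as smooth, even maps of $\chi\in C^k(I)$ into $C^k(I)$. They differ from their BTZ values by $O(\|\chi\|_k^2)$, and $P_0=(1-r_+^2x^2)(1-r_-^2x^2)$.

Equation (2.4) transports $w$ along $dx/dv=-P/2$. Since $P=1$ at $x=0$ and $P<0$ at $x=1/r_0$, both ends of $I$ are outflow boundaries, and $w$ needs no boundary condition. The value $\chi(v,0)$ evolves by (2.5). The usual iteration along characteristics, bounded in $C^k$ and contracting in $C^1$, gives a unique smooth local solution. It continues while $\|\chi\|_3$ stays small, because higher derivatives enter the differentiated equations linearly at top order.

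*Red-shift.* For $k=0,1,2$ and $\|\chi\|_3\le1$, the derivative $w_k=\partial_x^kw$ obeys
$$(\partial_v-\tfrac12P\partial_x)w_k=\left[\tfrac12(k+1)P_x+imA\right]w_k+S_k,\qquad |S_k|\le C\|\chi\|_k .\tag{2.15}$$
The only zero of $P_0$ in $I$ is $x_+=1/r_+$, where $P_0'=-2\kappa_+$. So there is a smooth function $\varphi$ with $\varphi'=(P_0'+2\kappa_+)/P_0$. With this weight,
$$(\partial_v-\tfrac12P\partial_x)\big(e^{(k+1)\varphi}|w_k|\big)\le-(k+1)\big(\kappa_+-C\|\chi\|_1^2\big)e^{(k+1)\varphi}|w_k|+C|S_k| .\tag{2.16}$$

*Linear evolution.* Write the system as $\chi_v=\mathcal L\chi+\mathcal N(\chi)$, with $\mathcal L$ linear. We regard it as an equation on $C^1(I)\cong\mathbb C\times C(I)$, identifying $\chi$ with $(\chi(0),w)$.

By (2.16) with $k=0$, the transport part of $\mathcal L$ generates a semigroup on $C(I)$ of norm at most $Ce^{-\kappa_+v}$. The rest of $\mathcal L$ sends $\chi$ to $(w(0)-f\chi(0),\ \frac12(imA_0'-W_0)\chi)$. This operator is compact by the Arzelà–Ascoli theorem.

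We use two standard facts [23, Prop. IV.2.12 and Thm. V.3.7]. First, a compact perturbation of a generator does not change the essential growth bound. Second, if that bound is below $-\alpha'$, then the spectrum in $\mathrm{Re}\,s\ge-\alpha'$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup is $O(e^{-\alpha'v})$ on the complementary invariant subspace. Both apply here, since $\alpha'<\kappa_+$ by (2.10).

An eigenfunction solves the radial equation away from $x_+$. The Frobenius exponents at $x_+$ are $0$ and $-(p+q)$, and the second has real part less than one. So the only $C^1$ solutions are multiples of $\chi_s$. The boundary component of the eigenvalue equation is
$$B(s):=\chi_s'(0)-(s+f)\chi_s(0)=0,$$
which is the QNM condition. Thus $s_*$ is the only eigenvalue in the half-plane.

Suppose $(\mathcal L-s_*)\chi_1=\chi_*$. Then $\chi_1-\partial_s\chi_s|_{s_*}$ is a $C^1$ solution of the radial equation, and hence a multiple of $\chi_*$. The boundary component then gives $B'(s_*)=0$, contradicting Proposition 2. The eigenvalue is therefore algebraically simple, and
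$$e^{v\mathcal L}=e^{s_*v}\,\ell(\cdot)\,\chi_*+O(e^{-\alpha'v})\tag{2.17}$$
in operator norm, for a bounded functional $\ell$ with $\ell(\chi_*)=1$.

*Nonlinear decay.* The nonlinearity is cubic and loses one derivative:
$$\|\mathcal N(\chi)-\mathcal N(\tilde\chi)\|_1\le C(\|\chi\|_2+\|\tilde\chi\|_2)^2\,\|\chi-\tilde\chi\|_2,\qquad \mathcal N(0)=0 .\tag{2.18}$$
Let $[\chi]_k=\sup_ve^{\alpha v}\|\chi(v)\|_k$ on an interval where $\|\chi\|_3$ is small. Duhamel's formula and (2.17) give
$$[\chi]_1\le C\|\chi_0\|_1+C[\chi]_2^3 .$$
For $k=1,2$, the damping rate in (2.16) exceeds $\kappa_+>\alpha$. Integrating along characteristics gives
$$[\chi]_{k+1}\le C\|\chi_0\|_{k+1}+C[\chi]_k .$$
A continuity argument yields global existence and $[\chi]_3\le C\varepsilon$. Duhamel's formula now gives (2.14), with
$$c(\chi_0)=\ell(\chi_0)+\int_0^\infty e^{-s_*v}\,\ell(\mathcal N(\chi(v)))\,dv .$$

*Genericity.* Let $d=\chi-\tilde\chi$ be the difference of two solutions. Subtract their equations (2.15) with $k=1$, keeping the transport operator of $\chi$ on the left. The only third derivative on the right occurs in $(P-\tilde P)\tilde\chi_{xxx}$, and $\tilde\chi_{xxx}$ is already controlled. The source is bounded by $C\|d\|_1+C\varepsilon^2\|d\|_2$. Together with (2.18), this gives
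$$[d]_2\le C\|d_0\|_2+C[d]_1+C\varepsilon^2[d]_2,\qquad [d]_1\le C\|d_0\|_1+C\varepsilon^2[d]_2 .$$
Hence $[d]_2\le C\|d_0\|_2$, and
$$|c(\chi_0)-c(\tilde\chi_0)-\ell(d_0)|\le C\varepsilon^2\|d_0\|_2 .$$
So $c$ is continuous. For small $\varepsilon$, it is also injective along each line $\chi_0+\mathbb C\chi_*$ within the ball of data. Its zero set is therefore closed and meets each such line at most once. ∎

This proves part (i) of Theorem 1.

### C. The divergent mass function

Fix data with $c\ne0$. For $r<r_0$ we use $\gamma=-\Omega^2du\,dv$, with $D_v$ now taken at fixed $u$. Equations (2.2) become
$$r_{uv}=-\frac{\Omega^2}4\Big(2rU-\frac{j^2}{2r^3}-\frac{m^2|\psi|^2}r\Big),\tag{2.19a}$$
$$(\log\Omega^2)_{uv}=-\mathrm{Re}(D_u\psi\,\overline{D_v\psi})-\frac{\Omega^2}4\Big(2U+\frac{3j^2}{2r^4}+\frac{m^2|\psi|^2}{r^2}\Big),\tag{2.19b}$$
$$\Big(\frac{r_v}{\Omega^2}\Big)_v=-\frac{r|D_v\psi|^2}{\Omega^2},\qquad \Big(\frac{r_u}{\Omega^2}\Big)_u=-\frac{r|D_u\psi|^2}{\Omega^2},\tag{2.19c}$$
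$$j_u=2mr\,\mathrm{Im}(\bar\psi D_u\psi),\qquad j_v=-2mr\,\mathrm{Im}(\bar\psi D_v\psi),\qquad (d\mathcal A)_{uv}=-\frac{j\Omega^2}{2r^3},\tag{2.19d}$$
$$2\sqrt r\,D_u(\sqrt rD_v\psi)=-r_vD_u\psi-\frac{\Omega^2}2\Big(\frac{m^2}r-2rU'-\frac{imj}{r^2}\Big)\psi .\tag{2.19e}$$
Equation (2.19e) also holds with $u\leftrightarrow v$ and $j\to-j$.

Proposition 4 supplies Cauchy data on the spacelike curve $y=u+v=0$. The system is semilinear and its constraints propagate. A smooth solution continues as long as $1/r$ is bounded and $r,\log\Omega^2,j,\psi$ are bounded with their first derivatives on bounded coordinate regions.

#### 1. The region close to BTZ

Let $Z$ collect $r-\bar r$, $\log(\Omega^2/\bar\Omega^2)$, their first derivatives, $j-J$, $|\psi|$, $|D_u\psi|$ and $|D_v\psi|$. On $y=0$ we have $r_u=r_v=\frac12e^\sigma F$ and $\Omega^2=-e^{2\sigma}F$. Also
$$(\log\Omega^2)_v=\sigma_v+\tfrac12e^\sigma F\sigma_r+\tfrac12(e^\sigma F)_r ,$$
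with the right side evaluated in ingoing coordinates. The $u$ derivative follows by differentiating along the curve. Proposition 4 therefore gives $|Z|\le Ce^{-\alpha v}$ on $y=0$.

While $Z$ is small, each of its components has a $u$ or $v$ derivative bounded by $C|Z|$. The constant is independent of $y$, because $\bar r$, $1/\bar r$ and $\bar\Omega^2$ are bounded. The past of $(u,v)$ meets $y=0$ at advanced times at least $v-y$. Gronwall's inequality in $y$ thus gives $|Z|\le Ce^{Cy}e^{-\alpha(v-y)}$. Hence there is $\vartheta\in(0,1)$ such that, for large $v$, the solution exists and satisfies
$$|Z|\le e^{-\alpha v/2}\qquad\text{on }0\le y\le\vartheta v .\tag{2.20}$$

Now fix $Y>0$ and use the gauge $\mathcal A=A\,dv$. On $0\le y\le Y$, the triple $(\psi,D_u\psi,D_v\psi)$ solves a linear first-order system. By (2.19d) and (2.20), its coefficients converge to their BTZ values as $v\to\infty$. By (2.14) and the evolution equation for $\chi$, its data differ from those of $c\psi_*$ by $o(e^{-\alpha v})$. Gronwall's inequality gives
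$$(\psi,D_u\psi,D_v\psi)=c\,(\psi_*,D_u\psi_*,D_v\psi_*)+o(e^{-\alpha v})\qquad\text{on }0\le y\le Y .\tag{2.21}$$

#### 2. The blue-shift region

Since $\beta<1/2$, we can choose $\eta>0$ with $\kappa':=\kappa-\eta>2\alpha$. Put $c_i=|c|b_i$. In the region $\mathcal D=\{y\ge Y,\ u\le u_0\}$ we make the bootstrap assumptions
$$\tfrac12r_-\le r\le r_+,\qquad |j-J|\le1,\qquad |\partial_u\log\Omega^2+\kappa|\le\eta,\qquad |\partial_v\log\Omega^2+\kappa|\le\eta,$$
$$\tfrac12c_1\le e^{\alpha v}\sqrt r\,|D_v\psi|\le2c_1,\qquad \tfrac12c_2\le e^{-\alpha u}\sqrt r\,|D_u\psi|\le2c_2 .\tag{2.22}$$

Take $Y$ large and then $u_0$ very negative. By (2.13), (2.20) and (2.21), these assumptions hold on $y=Y$ with a fixed margin. On that curve we also have $\Omega^2\le Ce^{-\kappa Y}$ and $|\psi|\le Ce^{\alpha u}$, while $r_u/\Omega^2$ and $r_v/\Omega^2$ are close to $-1/2$. Below, $C$ is independent of $Y$ and $u_0$.

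Integrating (2.22) from $y=Y$ gives $\Omega^2\le Ce^{-\kappa'y}$ and $|\psi|\le Ce^{\alpha u}$. In particular, $U$ and $U'$ are bounded. Integrating (2.19c) gives
$$-r_v=-\Omega^2\,\frac{r_v}{\Omega^2}\Big|_{y=Y}+\int_{Y-u}^v\frac{\Omega^2(u,v)}{\Omega^2(u,v')}\,r|D_v\psi|^2\,dv',\tag{2.23}$$
and the analogous formula for $r_u$. The ratio in the integrand is at most $e^{-\kappa'(v-v')}$. Since $\kappa'>2\alpha$,
$$|r_v|\le C(e^{-\kappa'y}+e^{-2\alpha v}),\qquad |r_u|\le C(e^{-\kappa'y}+e^{2\alpha u}).$$
Substituting these bounds into (2.19) yields $|j_u|\le Ce^{2\alpha u}$ and
$$|(\log\Omega^2)_{uv}|+\big|\partial_v(e^{-\alpha u}\sqrt r\,|D_u\psi|)\big|\le C(e^{-\kappa'y}+e^{\alpha(u-v)}),$$
$$\big|\partial_u(e^{\alpha v}\sqrt r\,|D_v\psi|)\big|\le C(e^{-(\kappa'-\alpha)y}+e^{\alpha(u-v)}).\tag{2.24}$$

In $\mathcal D$ we have $u-v\le2u_0$. So every quantity in (2.22) differs from its value on $y=Y$ by at most $C(e^{-(\kappa'-\alpha)Y}+e^{2\alpha u_0})$. For large $Y$ and very negative $u_0$, this improves all the assumptions. The solution therefore exists throughout $\mathcal D$ and satisfies (2.22) there.

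#### 3. The limit $v\to\infty$

The following limits are locally uniform in $u\le u_0$.

First, on $y=\vartheta v$, estimate (2.20) shows that $\partial_v\log\Omega^2+\kappa$ decays exponentially in $v$. Integrating (2.24) in $u$ from that curve gives the same conclusion at fixed $u$. Hence
$$e^{\kappa v}\Omega^2\to\Omega_0^2(u)>0 .\tag{2.25}$$

Second, integrate the last inequality of (2.24) from $y=Y'$, for any $Y'\ge Y$. Let $v\to\infty$ using (2.21), and then let $Y'\to\infty$ using (2.13). This gives $e^{\alpha v}\sqrt r\,|D_v\psi|\to c_1$. Equation (2.23) then gives
$$e^{2\alpha v}r_v\to-\frac{c_1^2}{\kappa-2\alpha}.\tag{2.26}$$

Third, $r_{uv}=O(\Omega^2)$ is integrable in $v$, so $r_u$ tends to a limit $-\zeta(u)$. Both terms in the $u$ version of (2.23) are positive. Keeping only the integral over $[u-1,u]$ and using (2.22), we find $\zeta(u)\ge C^{-1}e^{2\alpha u}>0$.

Since $\mathcal M=r^2+j^2/(4r^2)+4r_ur_v/\Omega^2$ and $e^{(\kappa-2\alpha)v}=|V|^{2\beta-1}$, we conclude that
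$$\mathcal M=\left[\frac{4c_1^2\,\zeta(u)}{(\kappa-2\alpha)\,\Omega_0^2(u)}+o(1)\right]|V|^{-(1-2\beta)} .\tag{2.27}$$
Proposition 2 gives $0<\beta<h_-=1/4$. This proves part (ii) of Theorem 1.

## III. A continuous metric at the Cauchy horizon

Shift $\theta$ by a function of $(u,v)$ so that $\mathcal A=A_u\,du$. By (2.19d), $\partial_vA_u=j\Omega^2/(2r^3)$. In this gauge $\partial_v\psi=D_v\psi$. Both derivatives are integrable in $v$, and so is $r_v$. In the coordinates $(u,V,\theta)$ the metric is
$$g=-\frac{e^{\kappa v}\Omega^2}{\kappa}\,du\,dV+r^2(d\theta+A_u\,du)^2 .\tag{3.1}$$
By (2.22) and (2.25), $g$ and $\Phi$ extend continuously to $V=0$, and $g$ remains nondegenerate. Taking them independent of $V$ for $V>0$ gives a continuous extension. Outgoing null geodesics reach $V=0$ at finite affine parameter, since $\int\Omega^2dv<\infty$.

### A. Nature of the singularity

Equations (2.22) and (2.26) give, at fixed $u$,
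$$|\partial_V\Phi|\asymp|V|^{\beta-1},\qquad |\Gamma^\theta_{V\theta}|=\frac{|\partial_Vr|}r\asymp|V|^{2\beta-1}.$$
Since $\beta<1/4$, neither is square integrable near any point of this portion of $\mathcal{CH}^+_R$.

The curvature also diverges. In three dimensions, the Kretschmann scalar equals $4R_{\mu\nu}R^{\mu\nu}-R^2$. Using (2.1), we find
$$R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=2|\partial^\mu\Phi\,\partial_\mu\Phi|^2+(\partial^\mu\Phi\,\partial_\mu\bar\Phi-2U)^2+8U^2 .$$
Moreover,
$$|\partial^\mu\Phi\,\partial_\mu\Phi|=\left|\frac{4D_u\psi\,D_v\psi}{\Omega^2}+\frac{m^2\psi^2}{r^2}\right|\asymp|V|^{\beta-1}.$$
So the Kretschmann scalar is bounded below by a positive multiple of $|V|^{2\beta-2}$. In particular, no $C^2$ extension passes through this portion of the horizon, in any coordinates. The horizon is a weak null singularity, and the proof of Theorem 1 is complete. ∎

### B. Bounds on the spin parameter

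Mass inflation is associated with $\beta<1/2$. The table compares the resulting ranges of spin. The first three rows use the linear exponent of [10].

| Mass squared | Boundary condition | Exponent $\beta$ | Range with $\beta<1/2$ |
|---|---|---|---|
| $0$ | Dirichlet [12] | $2r_-/(r_+-r_-)$ | $a<5/13\approx0.38$ |
| $-3/4$ | Dirichlet | $3r_-/[2(r_+-r_-)]$ | $a<8/17$ |
| $-3/4$ | Neumann | $r_-/[2(r_+-r_-)]$ | $a<4/5$ |
| $-3/4$ | Robin, any $f>0$ | $\beta_*=r_-/[2(r_++r_-)]$ | all $a<1$ |

In the last row, $\beta_*$ is the exact infimum over all QNMs, approached as $|m|\to\infty$. It does not depend on $f$. The violation of SCC near extremality therefore does not survive an arbitrarily small positive Robin deformation of either endpoint, in the sense of Theorem 1 and Corollary 3.

Two extensions of Theorem 1 need no new estimates. For $m=0$, uniqueness makes $s_*$ real, so the theorem holds within the class of real fields. One may also add to $U$ any smooth function of $|\Phi|^2$ of order $|\Phi|^6$. This only adds smooth terms, at least quartic in $\chi$, to (2.3) and to $W$. All the potentials of [19] are thereby covered.

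## IV. Conclusion

We have shown that mass inflation in a rotating BTZ black hole is not restricted to slow rotation. A Robin condition moves the leading prograde mode off the zero of the transmission coefficient. That mode dominates generic small nonlinear solutions, and it supplies both the influx and the outflux. The law $\mathcal M\propto|V|^{-(1-2\beta)}$, obtained in [12] from the Ori model for $a<0.38$, then follows from the Einstein-scalar equations at every spin $0<a<1$, with the prograde exponent in place of the retrograde one.

The scope of the result should be kept in mind. The nonlinear theorem concerns mass squared $-3/4$, small data in a symmetry class satisfying (2.7), and the early portion of $\mathcal{CH}^+_R$. The failure of square integrability is proved in the extension (3.1); for arbitrary extensions we exclude only $C^2$ regularity. A full proof of SCC is therefore not claimed. Nothing here alters the conclusions of [10] for exactly Dirichlet or Neumann conditions.

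Corollary 3 suggests that the nonlinear result should hold without symmetry and for all masses that admit Robin conditions. Proving this would require exterior estimates that are uniform in $m$ and that allow a singular potential at infinity.
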